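# A Short Proof that Convex Greedy Triangulations Are Oriented Spanners

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given a point set in convex position, the edges of its greedy triangulation can be directed so that every triangle is a directed cycle. Buchin, Gudmundsson, Kalb, Popov, Rehs, van Renssen and Wong state that the result is a plane oriented $(7.2\cdot t_g)$-spanner, where $t_g$ bounds the undirected dilation of all greedy triangulations. We give a short proof of this theorem. One lemma bounds the perimeter of a face by adding up four angles at a vertex, and the theorem follows by summing this bound along a shortest path. The proof yields oriented dilation at most $3.5\,t+7.4$, where $t$ is the undirected dilation of the triangulation. This implies the bound $7.2\cdot t_g$ and, with the best known bound on $t$, an oriented dilation below $70$.

**Keywords:** computational geometry, oriented spanner, greedy triangulation, convex position

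## 1 Introduction

A geometric spanner is a graph on a point set whose shortest paths approximate the Euclidean distances. Let $T$ be an undirected straight-line graph on $P\subset\mathbb R^2$. We write $|pq|$ for the distance between two points and $d_T(p,q)$ for the length of a shortest path between them in $T$. The *undirected dilation* of $T$ is the maximum of $d_T(p,q)/|pq|$ over all pairs of distinct points.

In an *oriented* graph, each edge may be used in one direction only. For such graphs, Buchin et al. [1] measure round trips instead of paths. Let $C_G(p,q)$ be a shortest directed closed walk through $p$ and $q$ in $G$. Let $\Delta(p,q)$ be a triangle of minimum perimeter formed by $p$, $q$ and a third point of $P$. We denote their lengths by $|C_G(p,q)|$ and $|\Delta(p,q)|$.

**Definition 1 (oriented dilation [1]).** For distinct $p,q\in P$, put
$$\operatorname{odil}(p,q)=\frac{|C_G(p,q)|}{|\Delta(p,q)|}.$$
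We call $G$ an *oriented $s$-spanner* if $\operatorname{odil}(p,q)\le s$ for all such pairs.

If edges may cross, sparse oriented spanners of small dilation exist for every Euclidean point set [2, 3, 4]. For plane graphs, the main result of [1] is that a suitable orientation of the greedy triangulation of a point set in convex position is an oriented $\mathcal O(1)$-spanner. The constant is stated as $7.2\cdot t_g$, where $t_g$ is the smallest number that bounds the undirected dilation of every greedy triangulation. Das and Joseph [5] proved that $t_g$ is finite, and Dumitrescu and Ghosh [6] showed $t_g\ge 2.0268$. For points in convex position, Bose et al. [7] recently bounded the undirected dilation by $17.814$.

The proof in [1] follows a sequence of blocking edges around a vertex. It splits them into short and long edges at a threshold $\gamma$, counts the long ones by comparing a sum of chords with a half circle, and optimises $\gamma$. In the arXiv version, two steps need repair. The value $\pi+\sqrt{\pi(\pi+2)}\approx7.16$ is the best choice of $\gamma$, whereas the expression being minimised is about $34.6$ there. Also, the round trip along an edge is charged to the length of that edge alone, which fails if no third point is nearby.

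From [1] we keep the sequence of blockers with its greedy inequalities, and the idea of joining faces along shortest paths. In Section 2.2, we replace the threshold, the counting and the optimisation by the observation that four particular angles would add up to more than $180^\circ$. This already gives a constant. In Section 2.3, one application of the triangle inequality charges most of the cost to disjoint pieces of the segment $pq$, which gives the factor $7.2$. We use no lemma of [1]. As there, an outside result is needed only to know that $t_g$ is finite.

**Table 1.** Bounds for the oriented greedy triangulation of a convex point set.

| In terms of | Oriented dilation | Reference |
|---|---|---|
| the undirected dilation $t$ of the triangulation | $\le 3.5\,t+7.4$ | Theorem 5 |
| the universal bound $t_g$ | $\le 7.2\cdot t_g$ | Corollary 7 |
| an absolute constant, using [7] | $<70$ | Corollary 7 |

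## 2 Greedy Triangulation

Throughout, $P$ is a set of at least three points in *convex position*, that is, each point is a vertex of the convex hull. In particular, no three points are collinear. Two segments *cross* if they meet in a single point interior to both.

The *greedy triangulation* $T$ is built by scanning all segments on $P$ from shortest to longest and keeping each one that crosses no segment kept before. Ties are broken arbitrarily. By a *face* we mean a bounded face of $T$.

The dual graph of the faces is a tree. We colour it with two colours and direct the faces of one colour clockwise and the others anticlockwise. Neighbouring faces then agree on their common edge. We obtain a plane oriented graph $G$ in which every face is a directed cycle, called the *consistent orientation* of $T$.

### 2.1 Blockers

We use two elementary properties of $T$.

**Observation 2.** Let $u,v\in P$ be distinct.

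i) If $uv$ is not an edge of $T$, then it is crossed by an edge of $T$ of length at most $|uv|$.

ii) If $au$ and $av$ are edges of $T$, then the edges crossing $uv$ are exactly the edges at $a$ that lie strictly inside the angle $\angle uav<180^\circ$.

*Proof.* Part i) is the greedy rule. For ii), note that the triangle $uav$ contains no further point of $P$. An edge that enters it through $uv$ cannot cross $au$ or $av$, so it ends at $a$. Conversely, an edge at $a$ inside the angle ends outside the triangle, so it crosses $uv$. ∎

### 2.2 Adjacent Edges

Two edges with a common endpoint force a face of comparable size.

**Lemma 3 (small face).** Let $ay$ and $ab$ be distinct edges of $T$ of length at most $L$, and let $\delta=\max\{0,\,|yb|-|ya|\}$. Then $ab$ is a side of a face of perimeter at most $|ab|+2L+14.8\,\delta$.

*Proof.* Note that $\delta\le|ab|\le L$. Set $y_0=y$. While $y_jb$ is not an edge, let $ay_{j+1}$ be a shortest edge crossing $y_jb$. By Observation 2 ii), this edge is indeed incident to $a$, and the edges $ay_0,ay_1,\dots$ turn towards $ab$. So the process stops with a face $ay_mb$.

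Write $r_j=|ay_j|$ and $s_j=|y_jb|$. Whenever the terms are defined,
$$r_{j+1}\le s_j\le r_j+\delta \qquad (j\ge0), \tag{1}$$
$$r_j\le r_{j+1}\quad\text{and}\quad r_j\le|y_{j-1}y_{j+1}| \qquad (j\ge1). \tag{2}$$
The left inequality in (1) is Observation 2 i). The right one is clear for $j=0$. For $j\ge1$, the edge $ay_j$ crosses $yb$, and the triangle inequality through the crossing point gives $|ya|+s_j\le r_j+|yb|$.

For (2), recall that $ay_j$ is a shortest edge at $a$ strictly inside $\angle y_{j-1}ab$. These edges include $ay_{j+1}$ and every edge crossing $y_{j-1}y_{j+1}$. The latter segment is crossed by $ay_j$, so it is not an edge and Observation 2 i) applies.

Next, we bound the angle $\theta_j=\angle y_jay_{j+2}$ for $1\le j\le m-2$. Let $d=|y_jy_{j+2}|$. By (1) and (2), we have $d\ge r_{j+1}\ge r_j$ and $r_{j+2}\le d+\delta$. The law of cosines and $d+r_j\ge r_{j+2}$ give
$$2r_jr_{j+2}\cos\theta_j=r_{j+2}^2-(d-r_j)(d+r_j)\le r_{j+2}\,(r_{j+2}-d+r_j)\le r_{j+2}\,(r_j+\delta),$$
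and therefore
$$\cos\theta_j\le\frac12+\frac{\delta}{2r_j}. \tag{3}$$

Choose $k$ such that $s_k$ is largest. By (1), we have $r_j\le s_k$ for all $j\ge1$. Since also $r_0\le L$, it suffices to show $s_k\le L+7.4\,\delta$, for then both $r_m$ and $s_m$ satisfy this bound.

Suppose $s_k>L+7.4\,\delta$, so that $r_k>L+6.4\,\delta$. By (1), the sequence $r_j$ grows by at most $\delta$ per step, starting from $r_0\le L$. Hence $\delta>0$ and $k\ge7$. As $L\ge\delta$, we also get
$$r_{k-6}>1.4\,\delta,\qquad r_{k-4}>3.4\,\delta,\qquad r_{k-2}>5.4\,\delta .$$
By (3), $\cos\theta_{k-6}<6/7<\cos30^\circ$, and both $\cos\theta_{k-4}$ and $\cos\theta_{k-2}$ are less than $11/17<\cos45^\circ$. Moreover, $s_k\ge r_k>|ab|$, so $y_kb$ is a longest side of the triangle $ay_kb$, and the opposite angle is at least $60^\circ$. Thus
$$\angle yab\;\ge\;\theta_{k-6}+\theta_{k-4}+\theta_{k-2}+\angle y_kab\;>\;30^\circ+45^\circ+45^\circ+60^\circ=180^\circ,$$
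a contradiction. ∎

### 2.3 Oriented Dilation

To connect two non-adjacent points $p$ and $q$, we attach a small face to every edge of a shortest path. For an unspecified constant, it would be enough to apply Lemma 3 to consecutive edges of the path and use $\delta\le|ab|$. We choose the edges $ay$ more carefully, so that the values $\delta$ sum to at most $|pq|$.

**Lemma 4.** If $p$ and $q$ are distinct and not adjacent in $T$, then
$$|C_G(p,q)|\le 7\,d_T(p,q)+14.8\,|pq|.$$

*Proof.* Let $p=x_0,x_1,\dots,x_\ell=q$ be a shortest path in $T$, so $\ell\ge2$. Put $e_i=|x_{i-1}x_i|$ and $e_0=e_{\ell+1}=0$. No edge joins two non-consecutive points of the path, since it would be a shortcut. So for $0<i<\ell$, Observation 2 gives an edge $x_iz_i$ that crosses $x_{i-1}x_{i+1}$ and satisfies
$$|x_iz_i|\le e_i+e_{i+1}.$$
The point $z_i$ is not on the path, because it is adjacent to $x_i$ and differs from $x_{i-1}$ and $x_{i+1}$.

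By convex position, any segment between points of $P$ on opposite sides of the line $x_iz_i$ crosses the edge $x_iz_i$. Hence $x_0,\dots,x_{i-1}$ lie on one side of this line and $x_{i+1},\dots,x_\ell$ on the other, and $x_iz_i$ crosses $pq$ in a point $w_i$. For $i<\ell-1$, the next edge $x_{i+1}z_{i+1}$ starts on the side of $q$ and cannot pass to the other side, so $w_{i+1}$ lies between $w_i$ and $q$. With $w_0=p$ and $w_\ell=q$, we obtain
$$\sum_{i=1}^{\ell}|w_{i-1}w_i|=|pq|. \tag{4}$$

Now fix an edge $x_{i-1}x_i$ and write $\{i-1,i\}=\{j,j'\}$ such that $|x_jw_j|\ge|x_{j'}w_{j'}|$. These distances vanish exactly at the indices $0$ and $\ell$, and $\ell\ge2$, so $0<j<\ell$. Since $w_j$ lies on $x_jz_j$, we have
$$|z_jx_{j'}|\le|z_jw_j|+|w_jw_{j'}|+|w_{j'}x_{j'}|\le|z_jx_j|+|w_{i-1}w_i|.$$
Thus Lemma 3 applies with $a=x_j$, $b=x_{j'}$, $y=z_j$ and $L=e_{i-1}+e_i+e_{i+1}$, and we have $\delta\le|w_{i-1}w_i|$. It yields a face with side $x_{i-1}x_i$ and perimeter at most
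$$e_i+2(e_{i-1}+e_i+e_{i+1})+14.8\,|w_{i-1}w_i|.$$

In $G$, this face splits into a directed path from $x_{i-1}$ to $x_i$ and a directed path back. Together, all these paths form a closed walk through $p$ and $q$. Summing over $i$ and using (4) gives the bound. ∎

**Theorem 5.** Let $T$ be the greedy triangulation of a point set in convex position, and let $t$ be its undirected dilation. The consistent orientation of $T$ is a plane oriented $(3.5\,t+7.4)$-spanner.

*Proof.* Let $p,q$ be distinct points, let $r$ be the third vertex of $\Delta(p,q)$, and put $D=|\Delta(p,q)|$. Then $|pq|\le D/2$ and $|pr|\le D/2$. There are two cases.

i) If $pq$ is not an edge, Lemma 4 gives
$$|C_G(p,q)|\le(7t+14.8)\,|pq|\le(3.5\,t+7.4)\,D.$$

ii) If $pq$ is an edge, consider a shortest path from $p$ to $r$ in $T$. Its first edge other than $pq$ shares an endpoint with $pq$ and has length at most $t\,|pr|\le tD/2$. We apply Lemma 3 with this edge as $ay$, with $pq$ as $ab$, and with $L=tD/2$. As $\delta\le|pq|$, the resulting face is a directed cycle through $p$ and $q$ of length at most
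$$15.8\,|pq|+tD\le(7.9+t)\,D\le(3.5\,t+7.4)\,D,$$
where the last step uses $t\ge1$. ∎

To write this bound as a multiple of $t_g$, we need only $t_g\ge2$. We repeat the example of Dumitrescu and Ghosh [6], which is in convex position.

**Observation 6 ([6]).** Every upper bound on the undirected dilation of the greedy triangulations of all convex point sets is at least $2$.

*Proof.* Take the four corners $(\pm1,\pm1)$ and the two points $(0,\pm(1+\varepsilon))$ for a small $\varepsilon>0$. The horizontal sides of the square are the two shortest diagonals of this hexagon, so both are greedy edges. Every path from the top point to the bottom point therefore visits an upper and a lower corner, and has length at least $1+2+1$. The dilation is at least $2/(1+\varepsilon)$, which tends to $2$. ∎

**Corollary 7.** Let $t_g$ be any upper bound on the undirected dilation of the greedy triangulations of all convex point sets, such as the constant $t_g$ of [1]. For every point set in convex position, the consistent orientation of the greedy triangulation is a plane oriented $(7.2\cdot t_g)$-spanner. In particular, it is a plane oriented $\mathcal O(1)$-spanner, and its oriented dilation is less than $70$.

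*Proof.* Since $t\le t_g$ and $2\le t_g$, Theorem 5 gives oriented dilation at most
$$3.5\,t_g+3.7\,t_g=7.2\,t_g.$$
A finite $t_g$ exists by [5]. By [7, Theorem 1], the greedy triangulation of a point set in convex position has $t<17.814$, and $3.5\cdot17.814+7.4<70$. ∎

## 3 Conclusion and Outlook

The oriented dilation of a convex greedy triangulation is controlled by one estimate on two adjacent edges. Its proof uses the greedy rule, the triangle inequality and a sum of four angles. Two questions remain.

- Corollary 7 uses a universal bound $t_g$, as [1] does. In terms of the dilation $t$ of a single triangulation, Theorem 5 gives $7.2\,t$ for $t\ge2$, but only $10.9\,t$ in general. What is the best factor when $t$ is close to $1$?
- What is the largest oriented dilation of a consistently oriented convex greedy triangulation? Every improvement of the undirected bound in [7] lowers our bound of $70$, but a direct argument may do much better.
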